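\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{url}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\DR}{\mathrm{DR}_t}
\newcommand{\hDR}{\widehat{\mathrm{DR}_t}}
\newcommand{\bDR}{\mathbb{DR}_t}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dtot}{d_{\mathrm{tot}}}
\newcommand{\tp}{\mathrm{top}}

\title{The higher Hodge Feigin--Tsygan theorem over an arbitrary ring}
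\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeung proved that, over $\bQ$, the Hodge completed extended noncommutative de Rham complex of a cofibrant dg category computes reduced periodic cyclic homology, and that the steps of its Hodge filtration compute negative cyclic homology. We prove that, once the cyclic quotient in this complex is suitably derived, both statements hold over every commutative ring, for every dg category, without reduction, and by an explicit map. The inclusion of the $(n+1)$-st Hodge step in the $n$-th becomes $n$ times the periodicity map. We also determine exactly which Hodge subquotients of the underived complex satisfy the theorem over a given ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a dg algebra, or a small dg category, over a commutative ring $k$. Write $\Omega^*(A)$ for its noncommutative differential forms \cite{CQ95a}, and let $W=\Omega^*(A)\langle t\rangle$ be obtained by freely adjoining a variable $t$. Degrees are homological, with $|da|=|a|-1$ and $|t|=-2$, and the \emph{Hodge degree} counts the letters $da$ and $t$. Besides the differential $\partial$ of $A$ and the de Rham differential $d$, there is a contraction $\iota$ on $W$ with $\iota(da)=at-ta$. The square of $\partial+\iota+d$ is a commutator with $t$, so it vanishes on
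\[
\DR(A)\,:=\,W_{\cyc}\,=\,W/[W,W].
\]
This is the extended noncommutative de Rham complex of Ginzburg and Schedler \cite{GS12}. Let $F^\bullet$ be its Hodge filtration and $\hDR(A)$ its completion.

Suppose that $\bQ\subset k$ and that $A$ is cofibrant. Yeung \cite{Yeu22} showed that the reduced version of $\hDR(A)$ is connected by quasi-isomorphisms to the reduced version of the periodic cyclic complex $CP(A)$. He also showed that $F^n\hDR(A)$ is quasi-isomorphic, for $n\ge1$, to the shifted negative cyclic complex $u^nCN(A)=CN(A)[-2n]$. In Hodge degree zero his comparison is the theorem of Feigin and Tsygan \cite{FT85}.

The purpose of this paper is to remove the hypotheses. The part of $\DR(A)$ of Hodge degree $n\ge1$ consists of the coinvariants of the cyclic group $C_n$ on a complex $Y^{(n)}$. If $n$ is not invertible, these can be replaced either by homotopy coinvariants or by homotopy invariants. It turns out that one needs homotopy \emph{invariants} in positive Hodge degrees, and the cyclic complex $CC(A)$, a homotopy \emph{coinvariant} construction, in Hodge degree zero. In Section \ref{sec_derived} we assemble these into a complete filtered complex $\bDR(A)$, built from the Hochschild chains of $W$. Our main result is the following (see Theorem \ref{main} and Corollary \ref{norm}).

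\begin{thm}\label{intro_main}
Let $A$ be any small dg category over any commutative ring $k$. There are explicit natural quasi-isomorphisms
\[
\Psi:\bDR(A)\longrightarrow CP(A),\qquad
\Psi_n:F^n\bDR(A)\longrightarrow CN(A)[-2n]\quad(n\ge1).
\]
For $n\ge1$ they turn the inclusion $F^{n+1}\subset F^n$ into $n$ times the periodicity map.

If $A$ is cofibrant, then $F^n/F^{n+1}$ computes the homotopy invariants $(Y^{(n)})^{hC_n}$ for $n\ge1$. In the filtered derived category there is then a natural morphism $F^1\hDR(A)\to F^1\bDR(A)$, given in Hodge degree $n$ by the norm $(Y^{(n)})_{C_n}\to(Y^{(n)})^{hC_n}$.
\end{thm}

Over $\bQ$ the norms are quasi-isomorphisms. Theorem \ref{intro_main} and the classical Feigin--Tsygan theorem then give back Yeung's theorem, with a new proof.

One may ask whether his statement holds over more general rings with no change to the complex. It does not, and we can say precisely how much of it survives (see Theorems \ref{positive} and \ref{negative}). We set $F^\infty=0$ and $u^\infty=0$.

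\begin{thm}\label{intro_sharp}
Let $0\le m<n\le\infty$. The following conditions on $k$ are equivalent.
\begin{enumerate}
\item For every cofibrant $A$, the complex $F^m\hDR(A)/F^n$ is quasi-isomorphic to $u^mCN(A)/u^nCN(A)$. (For $m=0$, read: its reduced version is quasi-isomorphic to that of $CP(A)/u^nCN(A)$.)
\item Every prime that divides an integer in $[m,n)$ is invertible in $k$.
\end{enumerate}
In particular, each single assertion of Yeung's theorem forces $\bQ\subset k$.
\end{thm}

For $m\ge1$ we also weaken cofibrancy in (1) to a homological condition. For an ordinary algebra this condition says that $HH_i(A)=0$ for $i>m$, and this range is optimal (Remark \ref{range}).

The proof of Theorem \ref{intro_main} treats $W$ as a curved dg algebra and makes $t$ central. This leads to the twisted de Rham complex of the operator $u\partial_t-1$ on $CN(A)[\![t]\!]$. Its Hodge steps are computed by a formal Laplace transform, whose coefficients $(m-1)!/(n-1)!$, for $m\ge n$, are integers.

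\begin{rem}
The proof in \cite{Yeu22} passes through an auxiliary complex made of the $Y^{(n)}$ themselves, which already computes $CN(A)$ over any ring when $A$ is cofibrant. That complex imposes no cyclic symmetry, and the projection to $\DR(A)$ carries its de Rham operator in Hodge degree $n$ to $(n+1)d$. Comparing the two is the step that uses $\bQ$ in positive Hodge degrees. The related results of Ginzburg--Schedler \cite{GS16} and Pridham \cite{Pri} are also over $\bQ$; see \cite{Tsy} for a survey. The paper \cite{GS16} studies $\DR(A)$ for unresolved ordinary algebras, and we claim no priority for that case of Theorem \ref{positive}. Its ``Tsygan map'' resembles multiplication by $\exp(t)$ and goes in the direction opposite to $\Psi$.
\end{rem}

\begin{rem}
Our tools are known. Hochschild chains of curved algebras go back to \cite{GJ90}, and their relation to twisted de Rham complexes is familiar from matrix factorizations (see \cite{Efi18}). The Cartan homotopy formula is due to Rinehart and Goodwillie \cite{Rin63, Goo85}, and applying it to the derivative in a parameter is the idea behind Getzler's Gauss--Manin connection \cite{Get93}. Proposition \ref{pieces} is a relative form of the usual calculation for tensor algebras \cite[Section 3.1]{Lod98}.
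\end{rem}

\section{Cyclic complexes and the Cartan homotopy formula}\label{sec_cartan}

Throughout, $k$ is an arbitrary commutative ring. Complexes may be unbounded, products are formed degree by degree, and $[-,-]$ is the graded commutator. We treat a dg category $A$ with object set $\scO$ as a dg algebra over the discrete category $k\scO$. Unadorned tensor products are over $k\scO$, and $1$ is the identity of whichever object is appropriate. Put $\bar A=\operatorname{coker}(k\scO\to A)$, and $M_\natural=M\otimes_{A^e}A$ for an $A$-bimodule $M$. The \emph{reduced version} of a functorial complex $G(A)$ is the cone of $G(k\scO)\to G(A)$.

Let $u$ have degree $-2$. For a mixed complex $(M,b,B)$, put
\[
CN(M)=\prod_{j\ge0}Mu^j,\qquad CP(M)=CN(M)[u^{-1}],\qquad CC(M)=CP(M)/uCN(M),
\]
with differential $b+uB$. We identify the graded module $CC(M)$ with $\bigoplus_{j\le0}Mu^j\subset CP(M)$. The symbols $\epsilon$ and $\eta$ have degree $-1$, square to zero, and anticommute with odd operators.

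We often use the following standard fact. A filtered chain map which is a quasi-isomorphism on graded pieces is a quasi-isomorphism in each of two cases: the filtrations are increasing, exhaustive and bounded below, or they are the filtrations of products $\prod_{n\ge n_0}$ by their tails. In particular $CC$, $CN$ and $CP$ preserve quasi-isomorphisms.

Let $C^H(A)=\bigoplus_{q\ge0}C^H_q(A)$ be the normalized Hochschild complex. The column $C_q^H(A)$ is spanned by cyclically composable strings $(a_0,\dots,a_q)\in A\otimes\bar A^{\otimes q}$, of degree $q+\sum|a_i|$. We write formulas for letters of even degree; in general, moving letters or derivations past each other introduces the Koszul sign of their internal degrees. Put
\begin{align*}
\beta(a_0,\dots,a_q)&=\sum_{i=0}^{q-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_q)+(-1)^q(a_qa_0,a_1,\dots,a_{q-1}),\\
B(a_0,\dots,a_q)&=\sum_{i=0}^q(-1)^{qi}(1,a_i,\dots,a_q,a_0,\dots,a_{i-1}),\\
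L_\theta(a_0,\dots,a_q)&=(-1)^{q|\theta|}\sum_{i=0}^q(a_0,\dots,\theta a_i,\dots,a_q),
\end{align*}
where $\theta$ is a graded derivation. Then $[L_\theta,\beta]=[L_\theta,B]=0$ and $[L_\theta,L_{\theta'}]=L_{[\theta,\theta']}$, and $L_\theta^2=L_{\theta^2}$ for odd $\theta$. With $b=\beta+L_\partial$ we get a mixed complex, and hence $CC(A)$, $CN(A)$ and $CP(A)$.\footnote{These are the usual derived invariants if the Hom complexes of $A$ are h-flat over $k$, for instance if $k$ is a field or $A$ is cofibrant. Our proofs do not need flatness.} The \emph{$X$-complex} \cite{CQ95b} is the quotient mixed complex
\[
X(A)\,:=\,C^H(A)\Big/\Bigl(\beta C_2^H(A)\oplus\bigoplus_{q\ge2}C^H_q(A)\Bigr).
\]

For a derivation $\theta$ of even degree commuting with $\partial$, put
\begin{align*}
e(a_0,\dots,a_q)&=(-1)^{q+1}(\theta(a_q)a_0,a_1,\dots,a_{q-1}),\\
E(a_0,\dots,a_q)&=\sum_{1\le i\le j\le q}(-1)^{qi+1}(1,a_i,\dots,\theta a_j,\dots,a_q,a_0,\dots,a_{i-1}),
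\end{align*}
both being zero for $q=0$. The Cartan homotopy formula \cite[Section 4.1]{Lod98} states that $[\beta,e]=0$, $[B,e]+[\beta,E]=L_\theta$ and $[B,E]=0$. These are formal multilinear identities, so they hold for graded categories. Since $e$ and $E$ anticommute with $L_\partial$, we have
\begin{equation}\label{cartan}
[b+uB,\,e+uE]=uL_\theta .
\end{equation}

Next, suppose that each object of a graded category has a chosen endomorphism $t$ of degree $-2$. Define an operator of degree $-1$ by
\[
c(a_0,\dots,a_q)=\sum_{i=0}^q(-1)^i(a_0,\dots,a_i,t,a_{i+1},\dots,a_q).
\]

\begin{lem}\label{insertion}
We have $c^2=0$, $[B,c]=0$ and $[\beta,c]=L_\kappa$, where $\kappa(a)=at-ta$. If $\theta(t)=0$, then $[L_\theta,c]=0$.
\end{lem}

\begin{proof}
The terms of $c^2$ cancel in pairs, by exchanging the two insertions. The sums $Bc$ and $cB$ contain the same strings. Each string occurs with minus the sign of the permutation producing it from $(1,t,a_0,\dots,a_q)$ in the first case, and from $(t,1,a_0,\dots,a_q)$ in the second. So they cancel. In $[\beta,c]$ the terms in which $t$ remains a separate letter cancel, while $a_it$ occurs with sign $+$ and $ta_i$ with sign $-$. The last claim follows from the definitions.
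\end{proof}

Now take $A[t]=A\otimes_kk[t]$, with $t$ central, and $\theta=\partial_t$. Define
\[
\phi:C^H(A[t])\to C^H(A)[t],\qquad
\phi(a_0t^{m_0},\dots,a_qt^{m_q})=(a_0,\dots,a_q)\,t^{m_0+\dots+m_q},
\]
and put $\psi=\phi\circ(e+uE)$. Let $C^H(A[t])^{(m)}$ be the part of total degree $m$ in $t$.

\begin{lem}\label{central}
\begin{enumerate}
\item The map $\phi$ commutes with $b$ and $B$, and
\[
\phi c=0,\qquad \psi c=\phi ec=\phi,\qquad (b+uB)\psi+\psi(b+uB)=u\partial_t\phi .
\]
\item For $m\ge0$, the map
\[
\phi+\eta\,\phi e\,:\,C^H(A[t])^{(m)}\longrightarrow C^H(A)t^m\oplus\eta\, C^H(A)t^{m-1}
\]
is a quasi-isomorphism for $b$. The second summand is omitted when $m=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is clear. By normalization, $\phi$ kills every string that has the letter $t$ or $1$ in a position other than the zeroth. This applies to all terms of $c$ and of $Ec$. It applies to all terms of $ec$ except the one where $t$ is inserted last, and that term is $(-1)^q(-1)^{q+2}(a_0,\dots,a_q)$. The last identity follows from \eqref{cartan} and $\phi L_{\partial_t}=\partial_t\phi$.

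(2) We may assume $m\ge1$. By the Eilenberg--Zilber theorem, the shuffle product $C^H(A)\otimes_kC^H(k[t])\to C^H(A[t])$ is a homotopy equivalence \cite[Section 4.2]{Lod98}. The homotopies are natural, so they respect $\partial$. The complex $C^H(k[t])^{(m)}$ is a bounded complex of free modules, whose homology is free on the cycles $(t^m)$ and $(t^{m-1},t)$. Hence the inclusion of their span is a homotopy equivalence. For $x=(a_0,\dots,a_q)$, the shuffle products of $x$ with these cycles are
\[
(a_0t^m,a_1,\dots,a_q)\qquad\text{and}\qquad \pm\, c(a_0t^{m-1},a_1,\dots,a_q).
\]
The first is killed by $e$ and is sent to $xt^m$. The second is sent to $\pm\eta\,xt^{m-1}$, by (1). So our map becomes an isomorphism after composition with a homotopy equivalence.
\end{proof}

\section{The derived extended de Rham complex}\label{sec_derived}

Fix a dg category $A$ and write $\Omega^n=\Omega^n(A)$, with $|da|=|a|-1$ and $\partial(da)=-d(\partial a)$. There are isomorphisms \cite[Section 1]{CQ95a}
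\begin{equation}\label{onesided}
A\otimes(d\bar A)^{\otimes n}\,\cong\,\Omega^n\,\cong\,(d\bar A)^{\otimes n}\otimes A
\end{equation}
of left and of right dg modules respectively. Adjoining an endomorphism $t$ at each object gives
\[
W=\Omega^*(A)\langle t\rangle=T_A(S),\qquad S=\Omega^1\oplus AtA .
\]
Its Hodge degree $n$ part is $W^{(n)}=S^{\otimes_An}$. The derivations $\partial$, $d$, $\iota$ have degree $-1$ and kill $t$, and $\iota(a)=0$, $\iota(da)=at-ta$. Put $\delta=\partial+\iota$. A check on generators, as in \cite{GS12}, gives
\begin{equation}\label{curved}
\delta^2=0,\qquad d^2=0,\qquad [\delta,d]=\kappa .
\end{equation}
We regard $W$ as a dg category with differential $\delta$. For $n\ge1$ put $Y^{(n)}=W^{(n)}\otimes_{A^e}A$. The generator $\tau$ of $C_n$ acts on it by moving the last factor $S$ to the front, and the Hodge degree $n$ part of $\DR(A)$ is $(Y^{(n)})_{C_n}$.\footnote{In the notation of \cite{Yeu22}, $S=\mathcal S(A)[-2]$ and $Y^{(n)}=X^{(n)}(A)[-2n]$. The sign of $\iota$ in \cite{GS12} is obtained by replacing $t$ with $-t$.}

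On $C^H(W)$ we have the operators $b=\beta+L_\delta$ and $B$, which preserve the Hodge degree. The operator
\[
\nabla\,:=\,L_d-c
\]
raises it by one.

\begin{lem}
The operators $b$, $B$, $\nabla$ square to zero and anticommute in pairs. They descend to $X(W)$.
\end{lem}

\begin{proof}
By Lemma \ref{insertion} and \eqref{curved}, $[b,\nabla]=L_{[\delta,d]}-[\beta,c]=0$, $\nabla^2=L_{d^2}-[L_d,c]+c^2=0$ and $[B,\nabla]=0$. For the last claim, $L_d$ anticommutes with $\beta$ and preserves columns, while $c$ raises the column index.
\end{proof}

Let $M=\bigoplus_nM^{(n)}$ be $C^H(W)$ or $X(W)$, and put $\sd=b+uB+\nabla$. For $r\ge1$ consider
\[
\bD_r(M)\,:=\,\bigoplus_{0\le n<r}CC(M^{(n)})\ \oplus\ \prod_{n\ge r}\epsilon\, CN(M^{(n)}).
\]
The first summand is the cyclic complex of the mixed complex $(M/F^rM,\,b+\nabla,\,B)$. Denote its differential by $\bar\sd$. For $x$ in this summand, let $x^{\tp}\in M^{(r-1)}$ be the coefficient of $u^0$ in Hodge degree $r-1$. Define
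\begin{equation}\label{dtot}
\dtot(x+\epsilon\xi)\,=\,\bar\sd x+\epsilon\,(B\nabla x^{\tp}-\sd\xi).
\end{equation}
Since $B\nabla$ kills the images of $B$ and $\nabla$, we have $B\nabla(\bar\sd x)^{\tp}=B\nabla bx^{\tp}=\sd B\nabla x^{\tp}$. Hence $\dtot^2=0$. The terms of Hodge degree at least $n$ form a subcomplex $F^n$.

\begin{defn}
The \emph{derived extended de Rham complex} of $A$ is $\bDR(A):=\bD_1(C^H(W))$. Its \emph{small model} is the quotient $\bDR^X(A):=\bD_1(X(W))$.
\end{defn}

To compare these with $\DR(A)$, we need a condition on $A$ that is weaker than cofibrancy. Let $C^H(A;P)$ be the normalized Hochschild complex with coefficients in a dg bimodule $P$.

\begin{defn}
A dg bimodule $P$ is \emph{$\natural$-acyclic} if $C^H(A;P)\to P_\natural$ is a quasi-isomorphism, and remains one when the differentials of $A$ and $P$ are replaced by zero. For $h\ge1$, we say that $A$ has \emph{amplitude at most $h$} if $\Omega^n$ is $\natural$-acyclic for all $n\ge h$.
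\end{defn}

A bimodule is \emph{induced} if it has the form $A\otimes U\otimes A$ for a dg $k\scO$-bimodule $U$.

\begin{lem}\label{amplitude}
\begin{enumerate}
\item Induced bimodules are $\natural$-acyclic.
\item If $\Omega^1$ is a cofibrant bimodule, then $A$ has amplitude at most $1$. This holds if $A$ is cofibrant.
\item An ordinary algebra has amplitude at most $h$ if and only if $HH_i(A)=0$ for all $i>h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the contraction of the bar resolution.

(2) The class of $\natural$-acyclic bimodules is closed under retracts, filtered colimits, and extensions that split as graded modules. The bimodule $\Omega^1$ is a retract of a cellular bimodule $P$, so $\Omega^n$ is a retract of $P\otimes_A\Omega^{n-1}$. The cells filter the latter, with quotients that are induced by \eqref{onesided}. For the fact that $\Omega^1$ is cofibrant when $A$ is, see \cite[Section 4]{Yeu22}.

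(3) Up to shift, there are $k$-split exact sequences $0\to\Omega^{n+1}\to\Omega^n\otimes A\to\Omega^n\to0$ with induced middle term. They give $H_q(A;\Omega^n)\cong HH_{q+n}(A)$ for $q>0$.
\end{proof}

For $n\ge1$, let $Z^{(n)}$ be the mixed complex with a copy of $Y^{(n)}$ in each of the columns $0$ and $1$, with $\beta=1-\tau$ and $B=N:=1+\tau+\dots+\tau^{n-1}$. Then $CC(Z^{(n)})$ is the standard complex for the homotopy coinvariants $(Y^{(n)})_{hC_n}$. Likewise $\epsilon\,CN(Z^{(n)})$ is, up to signs, the product total complex of
\[
Y^{(n)}\xrightarrow{1-\tau}Y^{(n)}\xrightarrow{N}Y^{(n)}\xrightarrow{1-\tau}\cdots ,
\]
which is the standard complex for $(Y^{(n)})^{hC_n}$. There is a map of mixed complexes $X(W)^{(n)}\to Z^{(n)}$. In column $0$ it is the projection. In column $1$ it is
\begin{equation}\label{toZ}
(w,\,s_1\cdots s_l)\longmapsto\sum_{i=1}^l s_{i+1}\cdots s_l\,w\,s_1\cdots s_i\qquad(s_i\in S),
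\end{equation}
and it vanishes when the second entry lies in $A$. It comes from the derivation $W\to W\otimes_AS\otimes_AW$ that kills $A$ and sends $s$ to $1\otimes s\otimes1$.

\begin{prop}\label{pieces}
If $n\ge1$ and $\Omega^n$ is $\natural$-acyclic, then both maps
\[
C^H(W)^{(n)}\longrightarrow X(W)^{(n)}\longrightarrow Z^{(n)}
\]
are quasi-isomorphisms. If $\Omega^1$ is $\natural$-acyclic, then $C^H(A)\to X(A)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The last map has, up to shift, the same kernel as $C^H(A;\Omega^1)\to\Omega^1_\natural$, by \eqref{onesided}. So we turn to the first claim.

The number of letters $t$ gives a finite filtration on all three complexes. Passing to graded pieces replaces $\iota$ by zero, so we assume $\delta=\partial$. By \eqref{onesided}, each $W^{(l)}$ then has the form $A\otimes U$ as a left dg module and $U\otimes A$ as a right dg module. Moreover $W^{(n)}$ is the direct sum of $\Omega^n$ and of the bimodules $\Omega^{i_0}t\,\Omega^{i_1}t\cdots t\,\Omega^{i_l}$ with $l\ge1$ and Hodge degree $n$. The latter are induced, so $W^{(n)}$ is $\natural$-acyclic.

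We work with Hodge graded dg $W$-bimodules. Call a resolution \emph{split} if it has a contraction by $k$-linear chain maps. We use the comparison theorem of relative homological algebra \cite[Chapter IX]{Mac63}: a bimodule map lifts, uniquely up to homotopy, to a map from a resolution by induced bimodules to a split resolution. The complex
\[
P\,=\,\bigl[\,P_1=W\otimes_AS\otimes_AW\longrightarrow P_0=W\otimes_AW\,\bigr],\qquad 1\otimes s\otimes1\mapsto s\otimes1-1\otimes s,
\]
is a split resolution of $W$. Indeed, in Hodge degree $l$ it is $W^{(l)}$ tensored with the chain complex of an interval with $l$ edges. Let $\cR$ denote the normalized bar resolution, and put
\[
\widetilde P_0=W\otimes_A\cR(A)\otimes_AW,\qquad\widetilde P_1=W\otimes_A\cR(A)\otimes_AS\otimes_AW .
\]
The augmented complex $\cR(A)\to A$ has a left $A$-linear contraction. Together with the one-sided descriptions of $W^{(l)}$, this shows that $\widetilde P_i$ is a split resolution of $P_i$ by induced $W$-bimodules. Lift $P_1\to P_0$ to $\widetilde P_1\to\widetilde P_0$. The cone $\widetilde P$ is then a split resolution of $W$ by induced bimodules. So there is a homotopy equivalence $\cR(W)\to\widetilde P$, and its composite with $\widetilde P\to P$ is homotopic to the map $\cR(W)\to P$ underlying \eqref{toZ}.

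Apply $-\otimes_{W^e}W$ and take Hodge degree $n$. The complex $P$ becomes $Z^{(n)}$, and each map $\widetilde P_i\to P_i$ becomes $C^H(A;W^{(n)})\to Y^{(n)}$. Since $W^{(n)}$ is $\natural$-acyclic, $C^H(W)^{(n)}\to Z^{(n)}$ is a quasi-isomorphism, both for $b$ and for $\beta$ alone.

In particular the $\beta$-homology of $C^H(W)^{(n)}$ lies in columns $0$ and $1$, so it agrees with that of $X(W)^{(n)}$. Thus $X(W)^{(n)}\to Z^{(n)}$ is a quasi-isomorphism for $\beta$. As there are only two columns, it is one for $b$. The remaining map is a quasi-isomorphism by two out of three.
\end{proof}

\begin{cor}\label{norm}
The formula $\nu(w)=\epsilon Bw=\epsilon(1,w)$ defines a natural filtered chain map
\[
\nu:F^1\hDR(A)\longrightarrow F^1\bDR^X(A).
\]
Suppose that $A$ has amplitude at most $h$, and let $n\ge h$.
\begin{enumerate}
\item The projection $F^n\bDR(A)\to F^n\bDR^X(A)$ is a quasi-isomorphism. If $h=1$, this holds for $n=0$ as well.
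\item The Hodge degree $n$ parts of both complexes map quasi-isomorphically to $(Y^{(n)})^{hC_n}$. Under this map $\nu$ becomes the norm. In particular $\nu$ is a quasi-isomorphism in Hodge degree $n$ if $n$ is invertible in $k$.
\end{enumerate}
\end{cor}

\begin{proof}
The map $\nu$ kills commutators because $B\beta=-\beta B$. We have $-\sd Bw=B(\delta+d)w-Bcw$, and the last term vanishes in $X(W)$. So $\nu$ is a chain map. Proposition \ref{pieces} gives (1) and the first claim of (2), and \eqref{toZ} sends $(1,w)$ to $Nw$. If $n$ is invertible, then $Y^{(n)}$ is the direct sum of two subcomplexes. On one of them $1-\tau=0$ and $N$ is invertible, and on the other $N=0$ and $1-\tau$ is invertible. The norm is a quasi-isomorphism on each.
\end{proof}

\begin{rem}
Suppose that $A=T(V)$ as a graded algebra. Then $W=T(U)$ with $U=V\oplus dV\oplus kt$, and $\DR(A)=k\oplus\bigoplus_{l\ge1}(U^{\otimes l})_{C_l}$ consists of cyclic words. In word length $l\ge1$, the complex $X(W)$ has two copies of $U^{\otimes l}$, joined by the same two operators for the group $C_l$. So the small model replaces each space of cyclic words by the standard periodic complex of its cyclic group. It uses chains in Hodge degree zero and cochains in positive Hodge degrees.
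\end{rem}

\section{An integral extension of the Feigin--Tsygan theorem}

In this section $A$ is arbitrary. Let $\pi:W\to A[t]$ be the dg functor that fixes $A$ and $t$ and kills every $da$. It satisfies $\pi d=0$.

\begin{lem}\label{pi}
The map $C^H(W)\to C^H(A[t])$ induced by $\pi$ is a quasi-isomorphism for $b$ in every Hodge degree.
\end{lem}

\begin{proof}
The map $\pi:S\to At$ has a section as a map of left dg modules. Its kernel is the cone of an isomorphism of bimodules, since $\iota$ identifies $\Omega^1$ with the kernel of $AtA\to At$. So it is a homotopy equivalence of left dg modules. Tensoring on the left with $W^{(m-1)}$ and using induction, we see that $W^{(m)}\to At^m$ is a homotopy equivalence of complexes. In Hodge degree zero $\pi$ is the identity, so $\overline W\to\overline{A[t]}$ is a homotopy equivalence too. Hence $\pi$ gives a homotopy equivalence on each column $C^H_q$. Now filter by $q$.
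\end{proof}

From now on $\phi$ and $\psi$ denote the composites of the maps of Section \ref{sec_cartan} with $C^H(\pi)$, extended $u$-linearly. Write
\[
\phi=\sum_{m\ge0}\phi_mt^m,\qquad\psi=\sum_{m\ge1}\psi_mt^{m-1},
\]
so that $\phi_m$ and $\psi_m$ vanish outside Hodge degree $m$. Since $C^H(\pi)\nabla=-c\,C^H(\pi)$, Lemma \ref{central}(1) gives
\begin{equation}\label{key}
\phi\nabla=0,\qquad\psi\nabla=-\phi,\qquad(b+uB)\psi+\psi\,\sd=(u\partial_t-1)\phi .
\end{equation}

Consider the twisted de Rham complex
\[
K=CN(A)[\![t]\!]\oplus\eta\,CN(A)[\![t]\!],\qquad d_K=b+uB+\eta\,(u\partial_t-1),
\]
in which $t$ and $\eta$ have Hodge degree $1$. By \eqref{key}, we have a chain map preserving Hodge degrees
\[
\Theta=\phi+\eta\psi\,:\,\Bigl(\prod_{m\ge0}CN\bigl(C^H(W)^{(m)}\bigr),\ \sd\Bigr)\longrightarrow(K,d_K).
\]

\begin{prop}\label{theta}
For every $n\ge 0$, the map $\Theta$ is a quasi-isomorphism on $F^n$. Its reduction modulo $u$ is a quasi-isomorphism on the quotient by $F^n$.
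\end{prop}

\begin{proof}
Modulo $u$ and in a single Hodge degree, $\Theta$ is the composite of the quasi-isomorphisms of Lemmas \ref{pi} and \ref{central}(2). This gives the second claim, by a finite filtration. For the first, filter by powers of $u$ in each Hodge degree, and then by Hodge degree.
\end{proof}

For $n\ge1$ define the \emph{formal Laplace transform}\footnote{The name refers to $\int_0^\infty e^{-t/u}t^{m-1}\,dt=(m-1)!\,u^m$.}
\[
\cL_n:t^{n-1}CN(A)[\![t]\!]\to u^nCN(A),\qquad
\cL_n\Bigl(\sum_{m\ge n}g_mt^{m-1}\Bigr)=\sum_{m\ge n}\frac{(m-1)!}{(n-1)!}\,u^mg_m .
\]
The coefficients are integers, and the series converges $u$-adically.

\begin{lem}\label{laplace}
The following sequence is exact:
\[
0\longrightarrow t^nCN(A)[\![t]\!]\xrightarrow{\,u\partial_t-1\,}t^{n-1}CN(A)[\![t]\!]\xrightarrow{\,\cL_n\,}u^nCN(A)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
The map $\cL_n$ is onto, since $\cL_n(g_nt^{n-1})=u^ng_n$. Let $f=\sum_{m\ge n}f_mt^m$ and $g=\sum_{m\ge n}g_mt^{m-1}$. The equation $(u\partial_t-1)f=g$ says that
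\[
g_n=nuf_n\qquad\text{and}\qquad g_m=muf_m-f_{m-1}\quad(m>n).
\]
As $CN(A)$ is $u$-adically complete and separated, the equations with $m>n$ have the unique solution
\[
f_i=-\sum_{m>i}\frac{(m-1)!}{i!}\,u^{m-i-1}g_m\qquad(i\ge n).
\]
For this solution $u^n(g_n-nuf_n)=\cL_n(g)$. So the remaining equation holds exactly when $\cL_n(g)=0$.
\end{proof}

We can now prove the main result. The first half of Theorem \ref{intro_main} is the case $r=1$, and the second half follows from Lemma \ref{amplitude} and Corollary \ref{norm}.

\begin{thm}\label{main}
Let $A$ be a small dg category over a commutative ring, let $r\ge1$, and put $\bD_r=\bD_r(C^H(W))$.
\begin{enumerate}
\item For $n\ge r$, the formula
\[
\Psi_n(\epsilon\xi)=\sum_{m\ge n}\frac{(m-1)!}{(n-1)!}\,u^m\psi_m(\xi)
\]
defines a $k[\![u]\!]$-linear quasi-isomorphism $F^n\bD_r\to u^nCN(A)$. On $F^{n+1}\bD_r$ we have $\Psi_n=n\,\Psi_{n+1}$.
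\item For $1\le n\le r$, the map $u^{n-1}\phi_{n-1}$ is a quasi-isomorphism
\[
\bD_r/F^n\longrightarrow CP(A)/u^nCN(A)=CC(A)[2-2n].
\]
\item The formula $\Psi(x+\epsilon\xi)=u^{r-1}\phi_{r-1}(x)+\Psi_r(\epsilon\xi)$ defines a quasi-isomorphism $\bD_r\to CP(A)$.
\end{enumerate}
All these maps are natural in $A$.
\end{thm}

\begin{proof}
(1) Up to shift, $F^nK$ is the cone of the first map in Lemma \ref{laplace}. Hence $\epsilon(f+\eta g)\mapsto\cL_n(g)$ is a quasi-isomorphism $\epsilon F^nK\to u^nCN(A)$. Its composite with $\Theta$ is $\Psi_n$, which is therefore a quasi-isomorphism by Proposition \ref{theta}. The relation with $\Psi_{n+1}$ is read off from the formula.

(2) By \eqref{key}, $\phi$ induces a map of mixed complexes
\[
(C^H(W)/F^n,\ b+\nabla,\ B)\longrightarrow C^H(A)\,t^{n-1}.
\]
On underlying complexes it is $\Theta$ modulo $u$, followed by the projection
\[
\bigoplus_{m\le n-1}C^H(A)t^m\ \oplus\bigoplus_{m\le n-2}\eta\,C^H(A)t^m\longrightarrow C^H(A)t^{n-1}.
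\]
The differential on the source of this projection is $b-\eta$, so its kernel is the cone of an isomorphism. By Proposition \ref{theta}, our map of mixed complexes is a quasi-isomorphism. Apply $CC$.

(3) For $x$ in the first summand of $\bD_r$, we have in $CP(A)$
\[
(b+uB)\,u^{r-1}\phi_{r-1}(x)=u^{r-1}\phi_{r-1}(\bar\sd x)+u^r\phi_{r-1}(Bx^{\tp}).
\]
By \eqref{key}, $\psi_r\nabla=-\phi_{r-1}$, and so
\[
\Psi_r(\epsilon B\nabla x^{\tp})=-u^r\psi_r(\nabla Bx^{\tp})=u^r\phi_{r-1}(Bx^{\tp}).
\]
Comparing with \eqref{dtot}, we see that $\Psi$ is a chain map. It sends $F^r\bD_r$ to $u^rCN(A)$. It is a quasi-isomorphism on these subcomplexes by (1), and on the quotients by (2).
\end{proof}

For cofibrant $A$, the theorem says that one may cut the de Rham complex at any Hodge degree $r\ge1$, taking homotopy coinvariants below the cut and homotopy invariants from the cut on. The result is always the triangle $CN(A)[-2r]\to CP(A)\to CC(A)[2-2r]$.

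\begin{exmp}
Let $A=k=\bZ$ and $m\ge1$. Then $H_{-2m}(\bDR(A))=\bZ u^m$. The image of $H_{-2m}(F^n)$ is $(n-1)!\,\bZ u^m$ for $1\le n\le m$, and is zero for $n>m$. The successive quotients are $\bZ/n$ for $n<m$ and $\bZ$ for $n=m$. These are the groups $H^{2m-2n}(C_n;\bZ)$, in agreement with Corollary \ref{norm}.
\end{exmp}

\begin{rem}
The choice between invariants and coinvariants in $\bDR$ is forced already by $A=k$. If $F^n\simeq CN(k)[-2n]$ for all $n\ge1$, then the homology of $F^n/F^{n+1}$ is bounded above. This excludes the group homology of $C_n$ unless $n$ is invertible. If also $F^0\simeq CP(k)$ and $k\ne0$, then the homology of $F^0/F^1$ is unbounded above. This excludes homotopy invariants in Hodge degree zero.
\end{rem}

\section{The underived complex}

We return to $\hDR(A)$ and prove the two implications of Theorem \ref{intro_sharp}. If $m=0$ or $n=\infty$, its condition (2) says that $\bQ\subset k$.

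\begin{thm}\label{positive}
\begin{enumerate}
\item Let $1\le m<n\le\infty$. Suppose that all integers in $[m,n)$ are invertible in $k$, and that $A$ has amplitude at most $m$. Then $F^m\hDR(A)/F^n$ is naturally quasi-isomorphic to $u^mCN(A)/u^nCN(A)$.
\item \textup{(Yeung \cite{Yeu22})} If $\bQ\subset k$, $A$ is cofibrant and $1\le n\le\infty$, then the reduced versions of $\hDR(A)/F^n$ and $CP(A)/u^nCN(A)$ are naturally quasi-isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Corollary \ref{norm} we have quasi-isomorphisms
\[
F^m\hDR(A)/F^n\xrightarrow{\ \nu\ }F^m\bDR^X(A)/F^n\longleftarrow F^m\bDR(A)/F^n .
\]
If $n$ is finite, the restriction of $\Psi_m$ to $F^n$ is $m(m+1)\cdots(n-1)\Psi_n$, a unit multiple of $\Psi_n$. In all cases the claim follows from Theorem \ref{main}(1).

(2) In $\bDR^X(A)$, the component of the differential from Hodge degree $0$ to Hodge degree $1$ is the projection $CC(X(A))\to A_{\cyc}$ followed by $\nu d$. So we may replace the Hodge degree $0$ part by $A_{\cyc}$. Call the result $G$. We obtain filtered maps
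\[
\bDR^X(A)\longrightarrow G\longleftarrow\hDR(A).
\]
The right map is a quasi-isomorphism in each Hodge degree, by Corollary \ref{norm}. The left map is the identity in positive Hodge degrees. The Feigin--Tsygan theorem says that, for $\bQ\subset k$ and cofibrant $A$, the map $CC(A)\to A_{\cyc}$ is a quasi-isomorphism on reduced versions (\cite{FT85}; see \cite[Section 2]{Yeu22} for dg categories). By Proposition \ref{pieces}, the same holds for the left map in Hodge degree zero. Now apply Corollary \ref{norm}(1) and Theorem \ref{main}, noting that $\Psi=(n-1)!\,\Psi_n$ on $F^n$ for finite $n$.
\end{proof}

\begin{rem}\label{range}
The amplitude bound in (1) cannot be improved. Let $A$ be an ordinary algebra with $HH_h(A)\ne0$ and $HH_i(A)=0$ for $i>h$, and let $1\le m<h$. Then $F^m\hDR(A)$ is concentrated in degrees at most $-m$. But $u^mCN(A)$ has homology $HH_h(A)$ in degree $h-2m>-m$. So over $\bQ$, and for $m\ge1$, we have $F^m\hDR(A)\simeq CN(A)[-2m]$ exactly when $m\ge h$.
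\end{rem}

\begin{thm}\label{negative}
Let $0\le m<n\le\infty$. Let $p$ be a prime that divides an integer in $[m,n)$ and is not invertible in $k$. Then there is a cofibrant resolution $Q\to k$ such that $F^m\hDR(Q)/F^n$ and its reduced version both have nonzero homology in a positive degree.
\end{thm}

For such a $Q$, the complex $u^mCN(Q)/u^nCN(Q)$ has no homology in positive degrees, and the reduced version of $CP(Q)/u^nCN(Q)$ is acyclic. So this theorem completes the proof of Theorem \ref{intro_sharp}. It also shows that the underived subquotient is not invariant under quasi-isomorphisms of cofibrant dg algebras.

\begin{proof}
Let $Q=k\langle x,y\rangle$ with $\partial y=x$. The degree of $y$ will be chosen below. Then $W=k\langle x,y,dx,dy,t\rangle$. Let $W_l$ be the span of the words with exactly $l$ letters other than $t$. The derivation $D=\partial+\iota+d$ preserves each $W_l$. Hence the part of $F^m\hDR(Q)/F^n$ coming from $W_p$ is a direct summand, of both this complex and its reduced version. Completion does not affect this part, since it has finitely many words in each degree.

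We have $W_p=W_1^{\otimes_{k[t]}p}$, and $D$ is $k[t]$-bilinear. So $D$ acts on the cyclic tensor product $W_p/[t,W_p]$, commutes with the rotation $\sigma$ of the $p$ factors, and squares to zero by \eqref{curved}. Let $T$ be the subquotient $F^m/F^n$ of this complex. The summand above is the complex of coinvariants $T_{C_p}$. A basis of $T$ is given by the products of $p$ \emph{blocks} $vt^a$ or $(dv)t^a$, with $v\in\{x,y\}$, whose total Hodge degree lies in $[m,n)$. The rotation permutes this basis up to sign.

The complex $T$ is acyclic. Indeed, let $H$ be the $k[t]$-bilinear endomorphism of $W_1$ with
\[
H(x)=y,\qquad H(dx)=-dy,\qquad H(y)=H(dy)=0 .
\]
It preserves Hodge degrees and satisfies $DH+HD=1$. Applying it to the first factor contracts $T$.

Let $pj$ be the least multiple of $p$ in $[m,n)$. Put $z=y$ if $j=0$, and $z=(dy)t^{j-1}$ if $j>0$. Choose $|y|$ so that $|z|$ is positive, even if $p$ is odd, and odd if $p=2$. Put $\ell=p|z|$. A basis word fixed by $\sigma$ up to sign is the $p$-th power of a block of Hodge degree at least $j$. Every such block has degree at most $|z|$. Thus $T_i$ is a free $k[C_p]$-module for $i>\ell$, and it is zero for $i\gg0$. Since $T$ is acyclic, the module $V\subset T_\ell$ of cycles has a finite resolution by free $k[C_p]$-modules. Its Tate cohomology therefore vanishes. With $N=1+\sigma+\dots+\sigma^{p-1}$, this means that
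\begin{equation}\label{tate}
\ker(1-\sigma)\cap V=NV,\qquad\ker N\cap V=(1-\sigma)V .
\end{equation}

Suppose that $p$ is odd, and put $\omega=z^{p-1}Dz\in T_{\ell-1}$. Then
\[
D\omega=\sum_{i=0}^{p-2}z^i(Dz)z^{p-2-i}(Dz)+z^{p-1}(zt-tz).
\]
In $T_{C_p}$ the last term vanishes, and the terms with indices $i$ and $p-2-i$ cancel because $Dz$ is odd. So $\omega$ is a cycle of $T_{C_p}$. Assume it is a boundary, say $\omega=Df+(1-\sigma)g$ in $T$. Since $N\omega=D(z^p)$, the element $z^p-Nf$ is an invariant cycle. By \eqref{tate}, $z^p\in NT_\ell$. Comparing coefficients of the word $z^p$ gives $1\in pk$, a contradiction.

Suppose that $p=2$. Then $\sigma(z^2)=-z^2$, and $D(z^2)=(Dz)z-z(Dz)$ vanishes in $T_{C_2}$. Assume that $z^2=Df+(1-\sigma)g$. Applying $N$ gives $NDf=0$, so $Df\in(1-\sigma)V$ by \eqref{tate}. Hence $z^2\in(1-\sigma)T_\ell$. Comparing coefficients of $z^2$ gives $1\in2k$, again a contradiction.
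\end{proof}

\begin{rem}
Using simplicial resolutions in place of dg resolutions does not repair the comparison with $CP$. It already fails for the free algebra $A=k[x]$ with $|x|=0$. Here $\hDR(A)$ lies in non-positive degrees. On the other hand, $X(A)$ has $b=0$ and $B(x^p)=p\,(x^{p-1},x)$. So the reduced periodic cyclic homology has a summand $k/p$ in every odd degree.
\end{rem}

\end{document}
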